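\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\conv}{\operatorname{conv}}

\title{The Brownian tree is a binary embedding\\ of every stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every stable tree is obtained from the Brownian continuum random tree (CRT) by contracting disjoint subtrees, in a way that preserves both the mass measure and the planar order. This can be done for all parameters at once: the stable laminations form an increasing family whose largest member is the Brownian triangulation. The stable looptrees, the Brownian CRT and the stable trees are therefore successive quotients of a single circle. We prove that the order of the trees cannot be reversed, compute the dimension of the contracted subtrees, and extend the Brownian contraction to a large class of L\'evy trees. The results come from a Markov process that removes diagonals from a uniform triangulation of a polygon and has exactly the stable dissections as its marginals.
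\end{abstract}

\section{Introduction}

The stable trees $\cT_\alpha$, $\alpha\in(1,2]$, are the self-similar members of the family of L\'evy trees \cite{LGLJ,DLG02,DLG05}. At $\alpha=2$ one finds Aldous's Brownian CRT \cite{Ald}, whose branch points have degree three. For $\alpha<2$, all branch points have infinite degree. Throughout, we write $\beta=1-1/\alpha$.

This difference shows in the line-breaking constructions. Aldous grafts each new branch at a point sampled from the length measure. Goldschmidt and Haas \cite{GH} also need weights in the branch points, and they asked whether these weights can be seen as lengths. Rembart and Winkel \cite{RW} answered this by replacing each branch point of $\cT_\alpha$ by a rescaled Ford CRT. They obtain a binary CRT, depending on $\alpha$, that contracts onto $\cT_\alpha$. They compare it with a construction of Le Gall \cite{LG}, which contracts the Brownian CRT onto a stable tree with $\alpha=3/2$, and they note that their own tree does not appear to be Brownian. In Le Gall's construction the contracted subtrees carry all the Brownian mass, and the stable tree receives a new mass measure.

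We prove that one Brownian CRT, with its own mass measure, is a binary embedding of all stable trees simultaneously. By a \emph{contraction} between compact $\mathbb R$-trees with probability measures we mean a continuous surjection that has connected fibres and pushes the first measure forward to the second. No Lipschitz property is implied.

The result is best stated for laminations. Identify $[0,1]$, with $0$ and $1$ glued, with the unit circle $\bS$. The normalised height process $H^\alpha$ codes $\cT_\alpha$ as a quotient of $\bS$, and $H^2$ is a multiple of the standard Brownian excursion. The \emph{stable lamination} $\Lambda_\alpha$ of Kortchemski \cite{Kor} is the union of the boundaries of the convex hulls of the equivalence classes. It is a compact subset of the closed unit disc, and $\Lambda_2$ is Aldous's Brownian triangulation \cite{Ald94}.

\begin{theorem}[The stable laminations are nested]\label{nested}
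The stable laminations can be constructed on one probability space so that, almost surely,
\[
\Lambda_\alpha\subset\Lambda_{\alpha'}\qquad\text{for all }1<\alpha<\alpha'\le2 .
\]
Furthermore, $\bigcap_\alpha\Lambda_\alpha=\bS$ a.s., and for each $\alpha\in(1,2]$, the set $\Lambda_\alpha$ is a.s.\ the closure of $\bigcup_{\gamma<\alpha}\Lambda_\gamma$.
\end{theorem}

The stable looptree $\cL_\alpha$ of Curien and Kortchemski \cite{CK} is another quotient of $\bS$, in which the branch points of $\cT_\alpha$ are opened into loops. All these quotients carry the image of Lebesgue measure as their mass measure.

\begin{theorem}[A chain of quotients]\label{chain}
\begin{enumerate}
\item[\rm(i)] The stable trees and looptrees can be coupled so that, for any $1<\alpha<\alpha'<2$, the identity of $\bS$ a.s.\ induces continuous mass-preserving surjections
\[
\bS\longrightarrow\cL_\alpha\longrightarrow\cL_{\alpha'}\longrightarrow\cT_2\longrightarrow\cT_{\alpha'}\longrightarrow\cT_\alpha .
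\]
The last two maps are contractions, and only their fibres over branch points contain more than one point.
\item[\rm(ii)] If $1<\alpha<\alpha'\le2$, then under any coupling there is a.s.\ no contraction from $\cT_\alpha$ onto $\cT_{\alpha'}$.
\end{enumerate}
\end{theorem}

Let $\pi_\alpha\colon\cT_2\to\cT_\alpha$ be the contraction in (i). The subtrees that it contracts carry none of the mass of the Brownian CRT, but all of its length.

\begin{theorem}[Geometry of the contraction]\label{geometry}
For $\alpha\in(1,2)$, the following hold a.s.
\begin{enumerate}
\item[\rm(i)] The map $\pi_\alpha$ is H\"older continuous of every order less than $2\beta$. No surjection $\cT_2\to\cT_\alpha$ is H\"older continuous of an order greater than $2\beta$.
\item[\rm(ii)] The fibre over each branch point of $\cT_\alpha$ is a subtree of $\cT_2$ with zero mass and Hausdorff dimension $2/\alpha$.
\item[\rm(iii)] The points of $\cT_2$ that are not leaves and lie in none of these fibres form a set of Hausdorff dimension $2\beta<1$.
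\end{enumerate}
\end{theorem}

Now take independent uniform points $U_0,U_1,\ldots$ of $\bS$. Let $\cT_{\alpha,k}$ be the subtree of $\cT_\alpha$ spanned by the root and the images of $U_0,\ldots,U_k$. Up to a constant scaling, $(\cT_{2,k},k\ge0)$ is Aldous's line-breaking construction and $(\cT_{\alpha,k},k\ge0)$ is that of Goldschmidt and Haas.

\begin{corollary}[Binary embedding of line-breaking]\label{linebreak}
For each $\alpha\in(1,2)$, almost surely, $\pi_\alpha(\cT_{2,k})=\cT_{\alpha,k}$ for all $k\ge0$. The length measure of $\cT_{2,k}$ is carried by the fibres over the branch points of $\cT_\alpha$.
\end{corollary}

Self-similarity is not essential. Consider a branching mechanism
\begin{equation}\label{psi}
\psi(\lambda)=c_1\lambda+c_2\lambda^2+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\nu(x)\,dx,\qquad c_1,c_2\ge0,
\end{equation}
with $0<\int_0^\infty(x\wedge x^2)\nu(x)dx<\infty$ and $\int^\infty d\lambda/\psi(\lambda)<\infty$. Let $\bN$ be the excursion measure of its height process $H$, and let $\sigma$ be the duration of $H$, which is the mass of the L\'evy tree.

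\begin{theorem}[L\'evy trees]\label{levy}
Suppose that $x\mapsto x^2\nu(x)$ is completely monotone. Let $r>0$ satisfy $\bN(\sigma=r)=0$ and $\bN(\sigma>r)>0$, and let $H$ have law $\bN(\,\cdot\mid\sigma>r)$. Then $H$ can be coupled with a Brownian CRT, independent of $\sigma$, so that the lamination of $H(\sigma\,\cdot)$ is contained in the Brownian triangulation. In particular, the L\'evy tree with normalised mass measure is a contraction of this Brownian CRT.
\end{theorem}

The hypothesis covers mixtures of stable mechanisms and their exponential tilts, with or without a Brownian component.

All these couplings come from exact results on finite polygons. A \emph{dissection} $D$ of the regular $(n+1)$-gon is the union of its sides and a set of non-crossing diagonals. A face $F$ with $k+1$ sides has \emph{size} $k(F)=k\ge2$. Given weights $w=(w_k,k\ge2)$, the \emph{Boltzmann law} is
\[
\bP_n^w(D)=\frac1{Z_n^w}\prod_{F\text{ face of }D}w_{k(F)} .
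\]
We write $\bP_n^\alpha$ for the law given by the \emph{stable weights}
\begin{equation}\label{weights}
w_k^\alpha=\frac{\alpha-1}{k!}\prod_{j=2}^{k-1}(j-\alpha),\qquad\text{for which}\qquad Z_n^\alpha=\frac1{n!}\prod_{j=1}^{n-1}(j\alpha-1).
\end{equation}
So $\bP_n^2$ is the uniform law on triangulations. We write $\bP\preceq\bP'$ if there are $D\sim\bP$ and $D'\sim\bP'$ with $D\subset D'$ a.s.

\begin{algorithm}[Removal of diagonals]\label{algo}
Let $n\ge3$, and let $\kappa_k(t)\ge0$, $2\le k\le n-1$, be continuous functions of time.
\begin{enumerate}
\item[0.] Start from a dissection of the $(n+1)$-gon.
\item[1.] For each face $F$ and each vertex $x$ of the polygon that is not on $F$, select the pair $(F,x)$ at rate $\kappa_{k(F)}(t)$.
\item[2.] When $(F,x)$ is selected, remove the side of $F$ that separates $F$ from $x$. This side is a diagonal, so $F$ merges with one of its neighbours.
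\end{enumerate}
\end{algorithm}

\begin{theorem}[Monotone couplings of dissections]\label{discrete}
Let $n\ge3$.
\begin{enumerate}
\item[\rm(i)] There is a family $(D_n^\alpha,\alpha\in(1,2])$, increasing in $\alpha$, with $D_n^\alpha\sim\bP_n^\alpha$. In the time parameter $t=2-\alpha\in(0,1)$, it evolves by Algorithm \ref{algo} for suitable rates.
\item[\rm(ii)] Let $w$ and $w'$ be positive weights such that $(k-1)w_k$ and $(k-1)w'_k$ are log-convex in $k\ge2$. If $(w_k/w'_k)^{1/(k-1)}$ is non-decreasing in $k$, then $\bP_n^w\preceq\bP_n^{w'}$.
\item[\rm(iii)] If $w$ is positive and $(k-1)w_k$ is log-convex, then $\bP_n^w\preceq\bP_n^2$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in (iii). If $w_3=1$ and the other weights are small, a Boltzmann dissection of the hexagon contains a long diagonal with probability close to one. But two of the fourteen triangulations contain no long diagonal.

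The proof has two steps. First, the rate at which Algorithm \ref{algo} removes a diagonal depends on how many vertices lie beyond it, but this dependence disappears when we sum over the sides of a face. The forward equation then reduces to a triangular system for the rates. Second, conservation of probability gives one equation more than there are unknowns, and this extra equation forces the rates to be non-negative.

Several earlier results are close in spirit. Curien and Haas \cite{CH} showed that $\cT_\alpha$ contains a randomly rescaled copy of $\cT_{\alpha'}$ for $\alpha<\alpha'$. Their copy has zero mass in $\cT_\alpha$, and Theorem \ref{chain} is a counterpart for quotients that keeps all the mass. Chen, Ford and Winkel \cite{CFW} contract coloured edges in Ford's binary model, which gives the stable shapes from the Ford model with parameter $1-\beta$. Bertoin, Le Gall and Le Jan \cite{BLL} obtain stable branching mechanisms by subordination, the method behind \cite{LG}. General replacements of branch points are studied in \cite{SSS}. Kortchemski and Marzouk \cite{KM} triangulate the faces of $\Lambda_\alpha$ independently and obtain triangulations that are not Brownian. It was known that $\cL_\alpha$ interpolates in law between the circle and the Brownian CRT \cite{CK}, and Theorem \ref{chain} makes this interpolation monotone. For mass partitions, the analogue of Theorem \ref{nested} is the nesting of Poisson--Dirichlet laws by the Bolthausen--Sznitman coalescent \cite{BS,Pit}. The preservation of product form by Algorithm \ref{algo} parallels a known property of the coagulation kernels $if(j)+jf(i)$, see \cite{HSES}.

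Our continuum couplings are obtained by compactness. We do not prove that they are unique or Markovian in $\alpha$. Unlike \cite{RW}, we do not identify the law of the fibres or match their lengths with the weights of \cite{GH}.

The rest of the paper is arranged as follows. Section \ref{sec2} relates nested laminations to contractions, and Section \ref{sec3} collects what we need on stable and L\'evy trees. Section \ref{sec4} analyses Algorithm \ref{algo}, and Section \ref{sec5} passes to the continuum. An appendix contains the proof of Theorem \ref{chain}(ii).

\section{$\mathbb R$-trees and laminations}\label{sec2}

\subsection{Coding by excursions}

An \emph{excursion} is a continuous function $f$ on $[0,1]$ that vanishes at $0$ and $1$, is positive in between, and is not constant on any interval. For $s\le t$ let
\[
d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f .
\]
The quotient of $\bS$ by $\{d_f=0\}$ is a compact $\mathbb R$-tree $\cT_f$, see e.g.\ \cite{DLG05}. We denote the projection by $p_f$, root the tree at $p_f(0)$, and equip it with the image $\mu_f$ of Lebesgue measure. The path between $x$ and $y$ is written $[[x,y]]$. Every connected subset that contains $x$ and $y$ contains $[[x,y]]$.

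The \emph{class} of $x\in\cT_f$ is the closed, nowhere dense set $C_x=p_f^{-1}(x)$. The open arcs of $\bS\setminus C_x$ are exactly the preimages of the connected components of $\cT_f\setminus\{x\}$. Hence $C_x$ has one point if $x$ is a leaf or the root, two points if $x$ has degree two, and at least three points if $x$ is a branch point.

If $y\ne x$, then $C_y$ lies in a single arc of $\bS\setminus C_x$. So the convex hulls of distinct classes are disjoint. In particular, there are only countably many branch points, and every non-trivial path has a point of degree two in its interior. Set
\[
\Lambda(f)=\bigcup_{x\in\cT_f}\partial\conv(C_x),
\]
where boundaries are taken in the plane. A \emph{chord} of $\Lambda(f)$ is a segment $[a,b]$, $a\ne b$, that joins the endpoints of an arc of $\bS\setminus C_x$ for some $x$. Then $\Lambda(f)$ is the union of $\bS$ and its chords, and it avoids the interior of every hull. It is also closed. Indeed, a limit of chords lies in some hull, by continuity of $d_f$, and cannot meet the interior of that hull.

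\subsection{From nested laminations to contractions}

We say that $f$ has \emph{dense branching} if every non-trivial path in $\cT_f$ has a branch point in its interior.

\begin{lemma}\label{segment}
Let $f$ have dense branching, and let $a,b\in\bS$ be distinct. If $[a,b]\subset\Lambda(f)$, then $[a,b]$ is a chord of $\Lambda(f)$.
\end{lemma}

\begin{proof}
No class with at least three points can meet both open arcs between $a$ and $b$, since $[a,b]$ would then meet the interior of its hull. If $p_f(a)\ne p_f(b)$, the class of a branch point strictly between them would do just that. So $a$ and $b$ belong to the same class. This class misses one of the two open arcs, and hence $[a,b]$ is a chord.
\end{proof}

\begin{prop}\label{quotient}
Let $f,g$ be excursions such that $f$ has dense branching and $\Lambda(g)\subset\Lambda(f)$. Then there is a contraction $\pi\colon\cT_f\to\cT_g$ with $\pi\circ p_f=p_g$. The fibre over any point that is not a branch point is a singleton.
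\end{prop}

\begin{proof}
Suppose $p_g(s)\ne p_g(t)$. Choose a point of degree two strictly between them, with class $\{a,b\}$. Then $s$ and $t$ lie in different open arcs between $a$ and $b$. By Lemma \ref{segment}, $[a,b]$ is a chord of $\Lambda(f)$. So one of these arcs is the full preimage of a component of $\cT_f\setminus\{p_f(a)\}$, and $p_f(s)\ne p_f(t)$.

Thus $\pi$ is well defined. It is continuous because $p_f$ is a quotient map, and it is surjective and mass-preserving by construction.

Let $\pi(x)=\pi(y)=v$, and suppose that some $z\in[[x,y]]$ has $\pi(z)\ne v$. Choose a point $u$ strictly between $v$ and $\pi(z)$. Let $A$ be the arc of $\bS$ that is the preimage of the component of $v$ in $\cT_g\setminus\{u\}$. The set $p_f(A)$ is connected and contains $x$ and $y$, so it contains $z$. Then $\pi(z)\in p_g(A)$, a contradiction. Hence the fibres are connected.

Finally, the fibre over $v$ is the image under $p_f$ of the $g$-class of $v$. If $v$ is not a branch point, this class is one point or the two ends of a chord of $\Lambda(g)$. In the second case, $p_f$ identifies the two ends by Lemma \ref{segment}.
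\end{proof}

\begin{lemma}\label{paths}
Every contraction $\pi$ satisfies $\pi([[x,y]])=[[\pi(x),\pi(y)]]$.
\end{lemma}

\begin{proof}
The left side is connected, so it contains the right side. For a continuous surjection between compact metric spaces with connected fibres, preimages of closed connected sets are connected. So the preimage of the right side contains $[[x,y]]$.
\end{proof}

\section{Stable trees, L\'evy trees and Boltzmann dissections}\label{sec3}

\subsection{Dissections obtained by sampling}

Let $f$ be an excursion, and let $0=u_0<u_1<\cdots<u_n<u_{n+1}=1$ be times whose classes are singletons. Match the gap $G_j=(u_j,u_{j+1})$ with the vertex $e^{2\pi ij/(n+1)}$ of the polygon, for $0\le j\le n$. Let $D(f,u)$ consist of the sides of the polygon and those diagonals whose two gaps are joined by a chord of $\Lambda(f)$. Put
\[
\eta(u)=\frac1{n+1}+\max_{0\le j\le n}\,\sup_{t\in G_j}\Big|t-\frac j{n+1}\Big| .
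\]
Recall that a plane tree with a root edge, $n$ leaves and no vertex with exactly one child is dual to a dissection of the $(n+1)$-gon. Vertices with $k$ children correspond to faces of size $k$.

\begin{lemma}\label{sample}
The set $D(f,u)$ is the dissection dual to the plane shape of the subtree spanned by $p_f(u_0),\ldots,p_f(u_n)$. Its Hausdorff distance from $\Lambda(f)$ is at most $2\pi\eta(u)$.
\end{lemma}

\begin{proof}
An edge of the spanned subtree contains a point of degree two in $\cT_f$. The chord of this point splits the $u_j$ in the same way as the edge. Conversely, a chord cuts off one component of $\cT_f\setminus\{x\}$ for some $x$. If there are sample points on both sides of the chord, the spanned subtree has an edge that leads from $x$ into this component, and this edge induces the same split. This proves the first claim.

The ends of a chord lie in gaps. Moving them to the matching vertices turns the chord into a diagonal of $D(f,u)$, a side or a vertex, and every diagonal of $D(f,u)$ arises in this way. Each end moves by at most $2\pi\eta(u)$. The circle and the boundary of the polygon are within $2\pi/(n+1)$ of each other.
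\end{proof}

If $u_1,\ldots,u_n$ are the order statistics of $n$ independent uniform variables, we write $\eta_n$ for $\eta(u)$. Then $\bE\eta_n\to0$.

\subsection{Known results}

We write $p_\alpha$, $d_\alpha$ and $\mu_\alpha$ for the objects coded by $H^\alpha$, so that $\Lambda_\alpha=\Lambda(H^\alpha)$. We use the following facts.

\begin{enumerate}
\item[(F1)] Almost surely, $H^\alpha$ and the function $H(\sigma\,\cdot)$ of Theorem \ref{levy} are excursions for which Lebesgue-almost every class is a singleton. Moreover, $H^\alpha$ has dense branching and is H\"older continuous of every order less than $\beta$, and $\dim\cT_\alpha=1/\beta$ \cite{DLG02,DLG05}. Here and below, $\dim$ is the Hausdorff dimension.

\item[(F2)] For $n$ independent uniform times, $D(H^\alpha,u)\sim\bP_n^\alpha$. This is \cite[Theorem 3.3.3]{DLG02} for $\alpha<2$ and is in \cite{Ald} for $\alpha=2$. It includes the value of $Z_n^\alpha$ in \eqref{weights}.

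\item[(F3)] Under $\bN$, mark $[0,\sigma]$ at the points of a Poisson process of rate $\lambda=\psi(\theta)$. Given that there is at least one mark, the plane shape spanned by the marks is a Galton--Watson tree with offspring generating function $z+\psi((1-z)\theta)/(\theta\psi'(\theta))$ \cite[Theorem 3.2.1]{DLG02}. Given $n$ marks, its dual dissection therefore has the Boltzmann law with weights
\begin{equation}\label{levyweights}
w_k=\frac{\theta^{k-1}|\psi^{(k)}(\theta)|}{k!\,\psi'(\theta)} .
\end{equation}

\item[(F4)] Let $\alpha<2$, and let $X^\alpha$ be the stable excursion with height process $H^\alpha$. The chords of $\Lambda_\alpha$ join the times $s<t$ with $X^\alpha_{s-}=X^\alpha_t=\inf_{[s,t]}X^\alpha$ \cite{Kor}. These are also the pairs of distinct points of $\bS$ at distance zero for the continuous pseudo-metric that defines $\cL_\alpha$, see \cite{CK} and \cite[Section 2]{CMR}.

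\item[(F5)] Let $\alpha<2$. Almost surely, the set of ends of chords of $\Lambda_\alpha$ has dimension $1-1/\alpha$, and the class of every branch point has dimension $1/\alpha$ \cite[Section 5]{Kor}.

\item[(F6)] Almost surely, $\sup_x\mu_2(B(x,r))=O(r^2\log(1/r))$ as $r\to0$ \cite{Cro}.
\end{enumerate}

\section{The removal process}\label{sec4}

\subsection{The forward equation}

Fix $n\ge3$. Let $w_k(t)>0$, $2\le k\le n$, be continuously differentiable on an interval, with Boltzmann laws $P_t$ and partition function $Z(t)$. A dot denotes the derivative in $t$. Put $c=-\dot Z/((n-1)Z)$, and consider the equations
\begin{equation}\label{Ek}
\dot w_k+c\,(k-1)w_k=\sum_{\substack{i+j=k+1\\ i,j\ge2}}a_iw_j\,(jn-i)\;-\;(n-k)\,a_k .
\end{equation}
For $2\le k\le n-1$ they form a triangular system. It has a unique solution $a_2(t),\ldots,a_{n-1}(t)$, which is continuous in $t$. We set $a_n=0$.

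\begin{prop}\label{forward}
This solution also satisfies \eqref{Ek} for $k=n$. If it is non-negative, then Algorithm \ref{algo} with $\kappa_k=a_k/w_k$, started from $P_{t_0}$ at time $t_0$, has law $P_t$ at each later time $t$.
\end{prop}

\begin{proof}
Let $\mathsf G_t$ be the rate matrix of Algorithm \ref{algo} for $\kappa_k=a_k/w_k$. It is defined, and its rows sum to zero, even if some $\kappa_k$ are negative. We compute $(P_t\mathsf G_t)(D)$ for a dissection $D$.

A face of size $k$ misses $n-k$ vertices of the polygon. So the total rate of leaving $D$ is $\sum_F(n-k(F))\kappa_{k(F)}$.

A transition into $D$ removes a diagonal $e$ that splits a face $F$ of $D$, say of size $k$, into two faces. One of these is the face selected in Step 1, of size $i$. The other has size $j=k+1-i$ and is bounded by $e$ and a block of $j$ consecutive sides of $F$. For each $j\in\{2,\ldots,k-1\}$ there are $k+1$ such blocks, and each gives
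\[
P_t(D\cup e)=P_t(D)\,w_iw_j/w_k .
\]
The vertices that $e$ separates from the selected face are the $j-1$ inner vertices of the block and the vertices lying beyond the sides of the block. Each of the $n-k$ vertices not on $F$ lies beyond exactly one side of $F$, and each side belongs to $j$ blocks. Summing over the blocks, the number of vertices is therefore
\[
(k+1)(j-1)+j(n-k)=jn-i .
\]
This does not depend on the position of $F$ in $D$. Writing $\mathrm R_k$ and $\mathrm L_k$ for the right and left sides of \eqref{Ek}, we obtain
\[
\frac{(P_t\mathsf G_t)(D)}{P_t(D)}=\sum_F\frac{\mathrm R_{k(F)}}{w_{k(F)}},\qquad
\frac{\dot P_t(D)}{P_t(D)}=\sum_F\frac{\mathrm L_{k(F)}}{w_{k(F)}} .
\]
The second identity uses $\sum_F(k(F)-1)=n-1$.

If $D$ has at least one diagonal, all its faces have size at most $n-1$, and so $\dot P_t(D)=(P_t\mathsf G_t)(D)$. Both sides sum to zero over all dissections. Hence they also agree on the dissection without diagonals, which is \eqref{Ek} for $k=n$.

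Thus $\dot P_t=P_t\mathsf G_t$. If the rates are non-negative, this is the forward equation of a Markov chain on a finite set, and its solution is unique.
\end{proof}

\subsection{Positivity of the rates}

The equation for $k=n$ contains no new unknown. The next lemma turns this into a sign condition.

\begin{lemma}\label{sign}
Suppose that real numbers $a_2,\ldots,a_n$ satisfy
\[
\lambda_ka_k=y_k+\sum_{i=2}^{k-1}K_{i,k}\,a_i,\qquad 2\le k\le n,
\]
where $\lambda_k>0$ for $k<n$ and $\lambda_n=0$. Suppose that $y_k$ is non-increasing in $k$ and that, for each $i$, $K_{i,k}$ is non-negative and non-increasing in $k>i$. Then $a_2,\ldots,a_{n-1}\ge0$.
\end{lemma}

\begin{proof}
Otherwise, let $m\le n-1$ be the first index with $a_m<0$. For $m\le k\le n$ put
\[
S_k=y_k+\sum_{i=2}^{m-1}K_{i,k}a_i .
\]
This sequence is non-increasing, and $S_m=\lambda_ma_m<0$. If $m<k\le n$ and $a_m,\ldots,a_{k-1}<0$, then $\lambda_ka_k\le S_k<0$. By induction, $a_m,\ldots,a_{n-1}<0$ and $\lambda_na_n<0$. This contradicts $\lambda_n=0$.
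\end{proof}

\subsection{The stable weights, and the proof of Theorem \ref{discrete}(i)}

Take $w_k=w_k^\alpha$ and $t=2-\alpha\in(0,1)$. With the convention $w_1=-1$, let
\[
W(z)=\sum_{k\ge1}w_kz^k=\frac{(1-z)^\alpha-1}\alpha,\qquad A(z)=\sum_{k=2}^{n}a_kz^k .
\]
The last term of \eqref{Ek} is the missing term $j=1$ of the sum. By Proposition \ref{forward}, we therefore have the identity of formal power series
\begin{equation}\label{gf}
-\partial_\alpha W+c\,(zW'-W)=nAW'-A'W\qquad\text{modulo }z^{n+1},
\end{equation}
where primes denote derivatives in $z$. We divide by the invertible series $W'=-(1-z)^{\alpha-1}$. Put
\begin{align*}
Q(z)&=\frac{W(z)}{W'(z)}=\frac{(1-z)^{1-\alpha}-(1-z)}\alpha=z+\sum_{k\ge2}q_kz^k,\\
R(z)&=\frac{(1-z)\log(1-z)+z}\alpha=\sum_{k\ge2}r_kz^k .
\end{align*}
The coefficients are positive:
\[
q_k=\frac{(\alpha-1)\alpha\cdots(\alpha+k-2)}{\alpha\,k!},\qquad r_k=\frac1{\alpha k(k-1)} .
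\]
Since $-\partial_\alpha W=\big(W-(1-z)^\alpha\log(1-z)\big)/\alpha$, we have $-\partial_\alpha W/W'=R+(Q-z)/\alpha$. With $\varepsilon=c-1/\alpha$, equation \eqref{gf} becomes
\[
nA-QA'=R-\varepsilon\,(Q-z)\qquad\text{modulo }z^{n+1}.
\]
Taking the coefficient of $z^k$ and dividing by $q_k$ gives
\begin{equation}\label{stablerec}
\frac{n-k}{q_k}\,a_k=\Big(\frac{r_k}{q_k}-\varepsilon\Big)+\sum_{i=2}^{k-1}\frac{i\,q_{k+1-i}}{q_k}\,a_i,\qquad 2\le k\le n .
\end{equation}

We check the hypotheses of Lemma \ref{sign}. For $k\ge2$,
\[
\frac{r_{k+1}/q_{k+1}}{r_k/q_k}=\frac{k-1}{k+\alpha-1}<1,\qquad
\frac{q_{k+1}}{q_k}=1-\frac{2-\alpha}{k+1}.
\]
The first relation shows that $r_k/q_k-\varepsilon$ decreases. The second shows that $(q_k,k\ge2)$ is log-convex, so $q_{k+1-i}/q_k$ is non-increasing in $k>i$. Hence $a_k\ge0$.

By Proposition \ref{forward}, Algorithm \ref{algo} started from $\bP_n^{\alpha'}$, $\alpha'<2$, has law $\bP_n^\alpha$ when it reaches $\alpha<\alpha'$. These processes are consistent as $\alpha'\uparrow2$, so they define an increasing family $(D_n^\alpha,\alpha\in(1,2))$. Put $D_n^2=\bigcup_{\alpha<2}D_n^\alpha$. Its law is $\lim_{\alpha\uparrow2}\bP_n^\alpha=\bP_n^2$. \qed

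\begin{remark}
For the square, $n=3$, equation \eqref{stablerec} gives $\kappa_2=1/(2(\alpha-1)(2\alpha-1))$. A diagonal is removed at rate $2\kappa_2$. This is indeed the logarithmic derivative in $\alpha$ of $3(\alpha-1)/(2(2\alpha-1))$, the probability that a given diagonal is present.
\end{remark}

\subsection{Log-convex weights, and the proof of Theorem \ref{discrete}(ii)--(iii)}

For (ii), let $g_k=\log(w_k/w'_k)$ and $w_k(t)=w'_ke^{tg_k}$, $0\le t\le1$. The sequence $v_k=(k-1)w_k(t)$ is a geometric mean of two log-convex sequences, so it is log-convex. Dividing \eqref{Ek} by $v_k$ gives, for $2\le k\le n$,
\[
\frac{n-k}{v_k}\,a_k=\Big(-\frac{g_k}{k-1}-c\Big)+\sum_{i=2}^{k-1}\frac{v_{k+1-i}}{v_k}\Big(n+\frac{n-i}{k-i}\Big)a_i .
\]
The first bracket is non-increasing in $k$ by assumption. The coefficient of $a_i$ is a product of two positive factors, both non-increasing in $k>i$. By Lemma \ref{sign} and Proposition \ref{forward}, Algorithm \ref{algo} carries $\bP_n^{w'}$ to $\bP_n^w$. It only removes diagonals, so (ii) follows.

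For (iii), apply (ii) with $w'=sw$ for $s>1$. This is allowed since $s^{-1/(k-1)}$ increases with $k$. As $s\to\infty$, the law $\bP_n^{sw}$ concentrates on the dissections with the most faces. These are the triangulations, and they all have the same weight. So $\bP_n^{sw}\to\bP_n^2$, and the relation $\preceq$ passes to the limit. \qed

\section{Passage to continuum trees}\label{sec5}

Let $\mathbb K$ be the space of non-empty compact subsets of the closed unit disc, with the Hausdorff metric. It is compact, and inclusion is a closed relation on it.

\subsection{The nested family, and the proofs of Theorems \ref{nested} and \ref{chain}(i)}

\begin{lemma}\label{cont}
The laws $\bP_n^\alpha$ converge weakly on $\mathbb K$ to the law of $\Lambda_\alpha$ as $n\to\infty$. The law of $\Lambda_\alpha$ is continuous in $\alpha\in(1,2]$, and it converges to the point mass at $\bS$ as $\alpha\downarrow1$.
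\end{lemma}

\begin{proof}
Let $\Phi$ be $1$-Lipschitz on $\mathbb K$. By Lemma \ref{sample} and (F2),
\[
|\bE\Phi(\Lambda_\alpha)-\bE\Phi(D_n^\alpha)|\le2\pi\,\bE\eta_n,
\]
uniformly in $\alpha$. By \eqref{weights}, $\bE\Phi(D_n^\alpha)$ is continuous in $\alpha\in(1,2]$. This gives the first two claims. The probability that $D_n^\alpha$ has no diagonal is $\prod_{j=2}^{n-1}(j-\alpha)/(j\alpha-1)$. It tends to $1$ as $\alpha\downarrow1$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
Let $J=\mathbb Q\cap(1,2]$, and take the families of Theorem \ref{discrete}(i). Since $\mathbb K^J$ is compact, $(D_n^q,q\in J)$ converges in law along a subsequence. The limit $(\Lambda_q,q\in J)$ is a.s.\ increasing, and by Lemma \ref{cont} it has the stable laminations as marginals. For $\alpha\in(1,2]$ define
\[
\Lambda_\alpha=\bigcap_{q\in J,\ q\ge\alpha}\Lambda_q .
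\]
This family is increasing and extends the previous one. Monotone sequences in $\mathbb K$ converge, so Lemma \ref{cont} shows that each $\Lambda_\alpha$ has the required law and that $\bigcap_\alpha\Lambda_\alpha=\bS$ a.s.

For the same reason, the closure of $\bigcup_{\gamma<\alpha}\Lambda_\gamma$ has the law of $\Lambda_\alpha$. It is also contained in $\Lambda_\alpha$. The integral over the disc of the distance to a set is a bounded and strictly decreasing function on $\mathbb K$. It has the same expectation on both sets, so they coincide a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}(i)]
Given the family of Theorem \ref{nested}, sample the coding processes for each $\alpha$ independently, from their conditional law given $\Lambda_\alpha$. Then $\Lambda(H^\alpha)=\Lambda_\alpha$ a.s.\ for each $\alpha$.

The two contractions are provided by Proposition \ref{quotient} and (F1). By Lemma \ref{segment}, every chord of $\Lambda_\alpha$ is a chord of $\Lambda_{\alpha'}$, and every chord of $\Lambda_{\alpha'}$ is a chord of $\Lambda_2$. By (F4), points identified in $\cL_\alpha$ are therefore identified in $\cL_{\alpha'}$, and points identified in $\cL_{\alpha'}$ are identified in $\cT_2$. The induced maps are continuous because the projections from $\bS$ are quotient maps. They preserve the images of Lebesgue measure.
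\end{proof}

\subsection{The contracted subtrees, and the proof of Theorem \ref{geometry}}

The following covering property holds for all sets simultaneously. This lets us apply it to sets that depend on $H^2$ in an unknown way. The idea goes back to Kaufman's dimension doubling theorem \cite{Kau}.

\begin{lemma}\label{cover}
Almost surely, for every $\delta>0$ and all large $j$, the preimage under $p_2$ of any set of diameter at most $2^{-j/2}$ meets at most $2^{\delta j}$ closed dyadic intervals of length $2^{-j}$. Consequently, a.s., $\dim p_2(E)=2\dim E$ for all $E\subset[0,1]$.
\end{lemma}

\begin{proof}
Let $\epsilon=\delta/3$. For large $j$, each of the dyadic intervals has an image of diameter at most $\rho=2^{-j(1/2-\epsilon)}$, by (F1). The images of those that meet the preimage lie in a ball of radius $3\rho$. By (F6), this ball has mass $O(j2^{-j(1-2\epsilon)})$. So there are $O(j2^{2\epsilon j})$ such intervals, which proves the first claim.

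H\"older continuity gives $\dim p_2(E)\le2\dim E$. Conversely, consider a cover of $p_2(E)$ by small sets. Replace each set whose diameter lies in $(2^{-(j+1)/2},2^{-j/2}]$ by at most $2^{\delta j}$ intervals of length $2^{-j}$ covering its preimage. This gives $\dim E\le\frac12\dim p_2(E)+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}]
(i) Let $d_2(x,y)\le2^{-j/2}$ with $j$ large. By Lemma \ref{cover}, the path $[[x,y]]$ is covered by at most $2^{\delta j}$ closed sets $p_2(I)$, where the $I$ are dyadic intervals of length $2^{-j}$. As the path is connected, we can go from $x$ to $y$ through a chain of distinct such sets in which consecutive sets intersect. By (F1), each image $\pi_\alpha(p_2(I))=p_\alpha(I)$ has diameter $O(2^{-j(\beta-\delta)})$. Hence
\[
d_\alpha(\pi_\alpha(x),\pi_\alpha(y))=O(2^{-j(\beta-2\delta)}),
\]
and $\pi_\alpha$ is H\"older continuous of order $2\beta-4\delta$. Conversely, a H\"older surjection of order $\gamma$ forces $1/\beta=\dim\cT_\alpha\le(\dim\cT_2)/\gamma=2/\gamma$.

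(ii) The fibre over a branch point $v$ is $p_2(C_v)$, where $C_v$ is the class of $v$ under $H^\alpha$. It is a subtree by Proposition \ref{quotient}. By (F5) and Lemma \ref{cover}, it has dimension $2/\alpha$. Its mass is the Lebesgue measure of $C_v$, which is zero.

(iii) Let $E$ be the union of the two-point classes of $H^\alpha$. The set in question is $p_2(E)$, up to the root. Indeed, every class of $H^2$ is contained in a class of $H^\alpha$, and every two-point class of $H^\alpha$ is a class of $H^2$. The set $E$ differs from the set of all ends of chords of $\Lambda_\alpha$ only by the ends of the countably many chords that belong to branch points. So $\dim E=\beta$ by (F5), and Lemma \ref{cover} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linebreak}]
We have $\pi_\alpha\circ p_2=p_\alpha$, so the first claim follows from Lemma \ref{paths}. The second follows from Theorem \ref{geometry}(iii), since a set of dimension less than one has zero length.
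\end{proof}

\subsection{L\'evy trees, and the proof of Theorem \ref{levy}}

By Bernstein's theorem, $x^2\nu(x)=\int_{[0,\infty)}e^{-sx}m(ds)$ for a non-zero measure $m$. Differentiating \eqref{psi}, we find for $k\ge2$ and $\theta>0$ that
\[
\frac{k-1}{k!}\,|\psi^{(k)}(\theta)|=c_2\mathbf 1_{\{k=2\}}+\frac1k\int_{[0,\infty)}(\theta+s)^{1-k}\,m(ds).
\]
The second term is a product of positive log-convex sequences, and increasing the first entry of a sequence preserves log-convexity. So the weights \eqref{levyweights} satisfy the hypothesis of Theorem \ref{discrete}(iii), for every $\theta$.

Let $n_\lambda$ be the number of marks in (F3). Given $H$, the probability that $n_\lambda>\lambda r$ converges to $\mathbf 1_{\{\sigma>r\}}$ as $\lambda\to\infty$, provided that $\sigma\ne r$. It is bounded by $1\wedge(\sigma/r)$, which is $\bN$-integrable. Hence the laws of $H$ and its marks under $\bN(\,\cdot\mid n_\lambda>\lambda r)$ and under $\bN(\,\cdot\mid\sigma>r)$ are at total variation distance tending to zero. We work under the first of these laws. Then $n_\lambda/\lambda-\sigma\to0$ in probability.

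Put $f=H(\sigma\,\cdot)$. Let $D$ be the dissection given by $f$ and the rescaled marks, which are uniform order statistics given $n_\lambda$. By (F3) and Theorem \ref{discrete}(iii), we can add a triangulation $D'\supset D$ that is uniform given $n_\lambda$. By (F2), we can then add a Brownian excursion $H^2$ and $n_\lambda$ uniform times whose sampled dissection is $D'$. The conditional law of $H^2$ given $n_\lambda$ does not depend on $n_\lambda$.

By Lemma \ref{sample}, the Hausdorff distances from $D$ to $\Lambda(f)$ and from $D'$ to $\Lambda(H^2)$ tend to zero in probability. The laws of
\[
\big(\sigma,f,\Lambda(f);\,H^2,\Lambda(H^2)\big)
\]
are tight, because the first three coordinates converge in total variation and the last two have a fixed law. Take a subsequential limit. Its two groups of coordinates have the required laws, so each lamination is still coded by its excursion. The first lamination is contained in the second, since $D\subset D'$. Finally, $H^2$ is independent of $\sigma$ in the limit, since it was independent of $n_\lambda/\lambda$. Proposition \ref{quotient} provides the contraction. \qed

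\appendix
\section{Appendix: proof of Theorem \ref{chain}(ii)}

Sample independent leaves from $\mu_\alpha$. Let $K_n$ be the number of branch points of the subtree spanned by the root and the first $n$ leaves. The shapes of these subtrees follow Marchal's algorithm \cite{Mar,CH}. In that algorithm, each of the $n+K_n$ edges has weight $\beta$ out of a total weight $n-1+\beta$, and $K_n$ increases by one exactly when an edge is chosen.

Put $Y_n=K_n-(\alpha-1)n+1$. Using $\alpha-1=\beta/(1-\beta)$, we find
\[
\bE[Y_{n+1}\mid K_n]=\Big(1+\frac\beta{n-1+\beta}\Big)Y_n,\qquad \operatorname{Var}(Y_{n+1}\mid K_n)\le1 .
\]
Since $\beta\le1/2$, this gives $\bE Y_n^2=O(n\log n)$. So $K_n/n\to\alpha-1$ a.s.\ along $n=2^m$. Leaving out the root changes $K_n$ by at most one.

Call a tree with a mass measure \emph{$\alpha$-typical} if almost every sample from its measure consists of distinct leaves and has this limit, with the root left out. By Fubini's theorem, $\cT_\alpha$ is a.s.\ $\alpha$-typical.

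Let $\pi$ be a contraction from an $\alpha$-typical tree onto an $\alpha'$-typical tree. It maps an independent sample from the first measure to an independent sample from the second. Each branch point spanned by the image sample is the common point of the three paths joining some three of its leaves. By Lemma \ref{paths}, it is the image of the corresponding branch point spanned by the original sample. So the image sample spans no more branch points than the original one, and $\alpha'-1\le\alpha-1$. Typicality is a property of each tree separately, so this applies under every coupling. \qed

\end{document}
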